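\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{\mathsf{GL}}

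\begin{document}

\title[Hecke convolution via division by an Euler class]{Hecke convolution on a Morse complex via division by an Euler class}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wilkin showed that convolution along the Hecke correspondence between two quiver varieties is induced by a cup product on the Morse complex of the norm square of a moment map. His proof rests on an analysis of spaces of flow lines and on a Morse theory for flows that are only weakly transverse.

We give a short proof that uses neither. On the upper critical set, the cup product becomes division with remainder by the equivariant Euler class of the normal bundle. The constant term of the quotient is a pushforward along a projective bundle, and the Hecke correspondence is a transverse zero locus in this bundle. The classes that appear are explicit Euler classes, and no condition on the loops of the quiver is needed.
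\end{abstract}

\maketitle

\section{Introduction}

A perfect Morse function splits the cohomology of a space into summands indexed by the critical sets. Cup product with a fixed class is triangular for this decomposition, and its off-diagonal entries map the cohomology of a lower critical set to that of an upper one. For a Morse-Bott-Smale function, Austin and Braam \cite{AustinBraam95} compute these entries by integrating over spaces of flow lines.

For the function $\|\mu-\alpha\|^2$ on the space $\Rep(Q,\bv)$ of representations of a framed quiver, the critical sets are governed by quiver varieties with smaller dimension vectors, and the flow lines between them by Nakajima's Hecke correspondence \cite{Nakajima98}, \cite{Wilkin17}. The main theorem of \cite{Wilkin23} (Theorems 1.4 and 9.8 there) says that an off-diagonal entry of a suitable cup product induces convolution along this correspondence. Since the flow is not Morse-Bott-Smale, the proof develops a theory of weak transversality. It also uses the homeomorphism between the unstable set and the negative slice from \cite{Wilkin17}, the Morse theory of \cite{Wilkin19}, and surjectivity arguments to extend a Thom class and a Chern class from the space of flow lines. Engleman \cite{Engleman26} has since obtained a counterpart for rank two Higgs bundles, again by way of flow lines.

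The purpose of this paper is to prove Wilkin's theorem directly from the Morse stratification. Fix dimension vectors $\bv_u<\bv_\ell=\bv_u+\mathbf{e}_k\le\bv$, and split the underlying graded vector space as $V=U\oplus\Lambda\oplus W$, with summands of dimensions $\bv_u$, $\mathbf{e}_k$ and $\bv-\bv_\ell$. Given a set $\cR$ of relations, define the equivariant classes
\begin{equation}\label{eqn:classes}
\tilde\xi:=c_1(\Lambda^*),\qquad
\tilde\tau:=e\Big(\bigoplus_{r\in\cR,\ t(r)=k}\Lambda^*\otimes U_{h(r)}\Big).
\end{equation}

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Suppose that $\cR$ is a complete set of quadratic relations, fully restricted from the relations of a Nakajima quiver, or more generally that $\cR$ satisfies Definition \ref{def:conditions}. Then cup product with $\tilde\tau\smallsmile\tilde\xi$ on the Morse complex of $\Rep(Q,\bv)\times\Gr(\bv_u,\bv_\ell)$ induces the Poincar\'e dual of the convolution
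\[
H_*^{BM}(\cM(Q,\bv_\ell,\cR))\xrightarrow{\ \pi_\ell^*\ }H_*^{BM}(\cB)\xrightarrow{\ (\pi_u)_*\ }H_*^{BM}(\cM(Q,\bv_u,\cR))
\]
along the Hecke correspondence $\cB$.
\end{theorem}

The idea is easiest to see when $\bv=\bv_\ell$. The off-diagonal entry $c_\omega$ of cup product with $\omega$ is defined by
\[
\omega\, s(\eta)=s(\omega\eta)+\iota(c_\omega\eta),
\]
where $s$ extends classes from the lower stratum across the upper one, and $\iota$ is the Gysin map of the upper stratum. On the upper critical set all classes are polynomials in $\xi$, the restriction of $\tilde\xi$. There $\iota$ becomes multiplication by a monic polynomial $\chi$, and $s$ is normalised to take values of smaller degree. The equation is therefore a division with remainder. As $\chi$ is also the relation in the cohomology of a projective bundle, the quotient computes the pushforward along that bundle. It remains to see that $\tilde\tau$ is the class of $\cB$ in the bundle, and this follows from one computation with traces.

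Several ingredients are borrowed. The normalisation of $s$, and the use of $\xi$ to produce a projective pushforward, come from \cite[Lem. 7.5]{Wilkin23}; we reprove this as Lemma \ref{lem:division}. The role of the Euler class goes back to Atiyah and Bott \cite[Sec. 13]{AtiyahBott83}. Describing a Hecke correspondence as a projectivisation is standard (cf. \cite{EllingsrudStromme98}, \cite{Nakajima98}, \cite{Negut15}), and the trace computation adapts Nakajima's smoothness arguments \cite[Sec. 5]{Nakajima98}, \cite[Sec. 5]{Nakajima12}. What we add is that the division can be performed on the Morse complex itself, for every $\bv\ge\bv_\ell$, so that flow lines never enter. No result of \cite{Wilkin17}, \cite{Wilkin19} or \cite{Wilkin23} is used in the proof.

\begin{remark}
Two points in the statement of \cite{Wilkin23} need to be made precise. First, the definition of ``fully restricted'' is worded there more strictly than it is used in the examples. We cover both the definition as worded and the examples, and Remark \ref{rem:counterexample} shows that the looser reading needs an extra hypothesis. Second, the maps are written out in \cite[Sec. 9]{Wilkin23} only for $\bv=\bv_\ell$, with the general case obtained by inserting an Euler class. Theorem \ref{thm:main} gives an exact formula for all $\bv$, and recovers the untwisted convolution from it.
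\end{remark}

{\bf Organisation of the paper.} Section \ref{sec:background} describes the Morse strata and defines the cup product. Section \ref{sec:Hecke} exhibits the Hecke correspondence as a zero locus in a projective bundle. Section \ref{sec:division} computes the cup product for an arbitrary framed quiver without relations. Section \ref{sec:main} combines these two results and compares the outcome with \cite{Wilkin23}.

\section{Background}\label{sec:background}

Cohomology has coefficients in a field, and $e(\cdot)$ is the equivariant Euler class. We use the Thom isomorphism, the Leray-Hirsch theorem and the projection formula freely \cite{BottTu82}. For a map of complex manifolds, Poincar\'e duality identifies Borel-Moore pullback with pullback in cohomology, and proper pushforward with the Gysin map \cite[Sec. 2.6]{ChrissGinzburg97}. We therefore work in cohomology throughout.

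\subsection{Representations of a framed quiver}

Let $Q$ be a finite quiver, possibly with loops, with vertices $\mathcal{I}$, edges $\mathcal{E}$ and a distinguished vertex $\infty$. Framings are encoded by edges to and from $\infty$, as in \cite{Crawley01}. Let $\cR$ be a finite set of quadratic relations, and write $t,h$ for the tail and head of an edge or a relation. For $\mathcal{I}$-graded Hermitian vector spaces $X$ and $Y$, set
\begin{gather*}
\Hom^0(X,Y)=\bigoplus_{i\in\mathcal{I}}\Hom(X_i,Y_i),\qquad
\Hom^1(X,Y)=\bigoplus_{a\in\mathcal{E}}\Hom(X_{t(a)},Y_{h(a)}),\\
\Rel(X,Y)=\bigoplus_{r\in\cR}\Hom(X_{t(r)},Y_{h(r)}),\qquad \Rep(X)=\Hom^1(X,X).
\end{gather*}
Evaluating the relations gives a map $\nu:\Rep(X)\to\Rel(X,X)$. It is equivariant for $G_X=\prod_{i\ne\infty}\GL(X_i)$, whose unitary subgroup we denote by $K_X$.

Suppose that $\dim X_\infty=1$. Leaving out the factor at $\infty$ then amounts to dividing by the scalars, which act trivially. For $x\in\Rep(X)$, let $D(x)$ be the largest subrepresentation that vanishes at $\infty$. We call $x$ \emph{stable} if $D(x)=0$. The stable locus $\Rep(X)^{st}$ is a principal $G_X$-bundle over a smooth variety $\cM(Q,\bd)$, where $\bd=\dim X$ (cf. \cite{King94}). The equation $\nu=0$ defines the quiver variety $\cM(Q,\bd,\cR)\subset\cM(Q,\bd)$.

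\subsection{The Morse strata}

Let $V$ have dimension vector $\bv$, with $v_\infty=1$. Put $M=\Rep(Q,\bv)=\Rep(V)$, $K=K_V$ and $|\bv|=\sum_{i\ne\infty}v_i$. The stability parameter is $\alpha_i=1$ for $i\neq\infty$ and $\alpha_\infty=-|\bv|$. The energy function is $f=\|\mu-\alpha\|^2$, where $\mu$ is the moment map of the unitary groups at all the vertices. We need only the following general facts about $f$.

\begin{theorem}[\cite{HaradaWilkin11}, following \cite{AtiyahBott83}, \cite{Kirwan84}]\label{thm:standard}
The downward gradient flow of $f$ converges, and its strata are the Harder-Narasimhan strata for $\alpha$. Each stratum has the equivariant cohomology of its critical set, and the $K$-equivariant Euler class of its normal bundle is not a zero divisor.
\end{theorem}

A nonzero subrepresentation vanishing at $\infty$ has slope $1$. Any other nonzero subrepresentation, of dimension $\bd$ say, has slope $(|\bd|-|\bv|)/(|\bd|+1)\le0$, which increases with $|\bd|$. The Harder-Narasimhan filtration of $x$ is thus $0\subset D(x)\subset V$, and the strata are
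\[
S_{\bd}=\{x\in M\mid \dim V/D(x)=\bd\}.
\]
Representations on a graded subspace of $V$ will be regarded as points of $M$, by extending them by zero on the orthogonal complement.

\begin{lemma}\label{lem:strata}
If the strata are listed in order of decreasing $|\bd|$, then every initial union is open. Each $S_\bd$ is a complex submanifold, whose normal space at $x$ is the cokernel of the injective map
\begin{equation}\label{eqn:normal}
\Hom^0(D,V/D)\longrightarrow\Hom^1(D,V/D),\qquad \phi\mapsto x\phi-\phi x,\qquad D=D(x).
\end{equation}
If $X\subset V$ has dimension $\bd$, then restriction to $\Rep(X)^{st}\subset S_\bd$ gives
\begin{equation}\label{eqn:stratum-cohomology}
H_K^*(S_\bd)\cong H^*(\cM(Q,\bd))\otimes H^*(BK_{X^\perp}).
\end{equation}
\end{lemma}

\begin{proof}
The space $D(x)$ is the common kernel of the maps defined by the paths ending at $\infty$, and paths of length at most $|\bv|$ suffice. Its dimension vector is therefore upper semicontinuous, which proves the first claim. It also follows that $x\mapsto D(x)$ is a $G_V$-equivariant morphism from $S_\bd$ to a product of Grassmannians. The fibre $Y_D$ over $D$ is the open subset of the vector space of representations preserving $D$ on which $V/D$ is stable. Hence $S_\bd$ is a homogeneous fibre bundle with smooth fibre, and its tangent space is spanned by $T_xY_D$ and the infinitesimal action of $G_V$.

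Now $M/T_xY_D=\Hom^1(D,V/D)$, and in this quotient the infinitesimal action is \eqref{eqn:normal} up to sign. If $\phi$ is in the kernel, then its image is a subrepresentation of the stable representation $V/D$ that vanishes at $\infty$, so $\phi=0$. Finally, $S_\bd=K\times_{K_X\times K_{X^\perp}}Y_{X^\perp}$, and $Y_{X^\perp}$ is a vector bundle over $\Rep(X)^{st}$. This gives \eqref{eqn:stratum-cohomology}.
\end{proof}

\subsection{The cup product for adjacent strata}\label{subsec:cup}

From now on fix an orthogonal splitting $V=U\oplus\Lambda\oplus W$ as in the introduction, with $U_\infty=V_\infty$, and put $V'=U\oplus\Lambda$. Let $S_u,S_\ell$ be the strata of types $\bv_u,\bv_\ell$, with normal bundles $N_u,N_\ell$. Write $\cM_u=\cM(Q,\bv_u)$ and $\cM_u^\cR=\cM(Q,\bv_u,\cR)$, and similarly for $\ell$. Since $|\bv_\ell|=|\bv_u|+1$, we can list the strata so that $S_\ell$ comes immediately before $S_u$. The Morse filtration then has three consecutive open sets
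\[
O_-\ \subset\ O_\ell=O_-\cup S_\ell\ \subset\ O_u=O_\ell\cup S_u .
\]

Let $\Gr=\Gr(\bv_u,\bv_\ell)$ be the space of graded subspaces of $V'$ of dimension $\bv_u$. The group $K'=K_{V'}\times K_W$, which equals $K$ when $\bv=\bv_\ell$, acts transitively on $\Gr$. The stabiliser of $U$ is
\[
L=K_U\times K_\Lambda\times K_W .
\]
Thus $H_{K'}^*(Y\times\Gr)=H_L^*(Y)$ for any $K$-invariant $Y\subset M$, and pullback from $Y$ to $Y\times\Gr$ is the natural map $H_K^*(Y)\to H_L^*(Y)$. In particular, the classes \eqref{eqn:classes} lie in $H_L^*(M)=H_{K'}^*(M\times\Gr)$, and $\tilde\tau=e(\Rel(\Lambda,U))$.

The \emph{Morse complex} of $M\times\Gr$ is the first page of the spectral sequence of the Morse filtration. By the Thom isomorphism its terms are the groups $H_L^*(S_\bd)$, with degree shifts that we suppress. Leray-Hirsch for the flag manifold $K/L$ shows that $H_L^*(S_\bd)$ is free over $H_K^*(S_\bd)$, so the Euler classes of Theorem \ref{thm:standard} are still not zero divisors. Hence the Gysin maps of the strata are injective, the differentials vanish, and the triple $(O_u,O_\ell,O_-)$ gives an exact sequence of $H_L^*(M)$-modules
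\begin{equation}\label{eqn:ses}
0\longrightarrow H_L^*(S_u)\xrightarrow{\ \iota\ }H_L^*(O_u,O_-)\xrightarrow{\ \sigma\ }H_L^*(S_\ell)\longrightarrow0 .
\end{equation}
A Thom class restricts to the Euler class on the zero section, so
\begin{equation}\label{eqn:self-intersection}
\iota(\gamma)|_{S_u}=e(N_u)\,\gamma,\qquad \zeta|_{S_\ell}=e(N_\ell)\,\sigma(\zeta).
\end{equation}

\begin{definition}[cf. {\cite[Lem. 4.6]{Wilkin23}}]
Let $s$ be a splitting of \eqref{eqn:ses}, that is, a graded linear right inverse of $\sigma$. The \emph{cup product with $\omega\in H_L^*(M)$ on the Morse complex} is the map $c_\omega:H_L^*(S_\ell)\to H_L^*(S_u)$ defined by
\begin{equation}\label{eqn:cup}
\omega\,s(\eta)=s(\omega\eta)+\iota(c_\omega\eta).
\end{equation}
\end{definition}

This map depends on the splitting, which we specify in Definition \ref{def:reduced}.

\section{Restricted quivers and the Hecke correspondence}\label{sec:Hecke}

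\subsection{The ambient projective bundle}

Consider the following subsets of $\Hom^1(V',U)\subset\Rep(V')$:
\[
Z=\Rep(U)^{st},\qquad \hat F=Z\times\Hom^1(\Lambda,U),\qquad F=\Hom^1(V',U)\cap\Rep(V')^{st}.
\]
Restriction to $U$ preserves stability, so $F\subset\hat F$. Let $P\subset G_{V'}$ be the stabiliser of $U$. The \emph{Hecke correspondence} is
\[
\cB=(F\cap\nu^{-1}(0))/P,
\]
with projections $\pi_\ell[z]=[z]\in\cM_\ell^\cR$ and $\pi_u[z]=[z|_U]\in\cM_u^\cR$. As in \cite[Sec. 9]{Wilkin23}, any loops at $k$ act by zero on $V'/U$.

For $x\in Z$ and $i\ne\infty$, stability makes the map $(x_a):U_i\to\bigoplus_{t(a)=i}U_{h(a)}$ injective. The cokernels form an equivariant vector bundle $E_i$ on $Z$, which descends to $\cM_u$. Let $p:\PP\to\cM_u$ be the bundle of lines in $E_k$.

\begin{lemma}\label{lem:projective}
We have $\hat F\subset S_\ell\cup S_u$ and $F\subset S_\ell$. The space $F$ is a principal $P$-bundle over $\PP$, and $V'/U\cong\Lambda$ descends to $\mathcal{O}(-1)$.
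\end{lemma}

\begin{proof}
Let $z=(x,y)\in\hat F$, viewed on $V'$. Since $x$ is stable, $D(z)\cap U=0$. So $D(z)$ is either zero or the graph of some $\phi\in\Hom(\Lambda,U_k)$. Extending $z$ by zero adds $W$ to $D(z)$, and the two inclusions follow.

As $z$ takes values in $U$, the graph of $\phi$ is a subrepresentation exactly when $z$ kills it, that is, when $y=-x\phi$. Hence $z\in F$ if and only if the class $[y]\in\Lambda^*\otimes E_k$ is nonzero, and then $[y]$ identifies $\Lambda$ with a line in $E_k$. The unipotent radical $\Hom(\Lambda,U_k)$ of $P$ acts freely by $y\mapsto y-x\phi$, the group $\GL(\Lambda)$ rescales $[y]$, and $Z\to\cM_u$ is a principal $G_U$-bundle. Taking these three quotients in turn gives $\PP$.
\end{proof}

Write $q:\PP\to\cM_\ell$ for the map $[z]\mapsto[z]$. The maps $p$ and $q$ restrict to $\pi_u$ and $\pi_\ell$ on the closed subset $\cB\subset\PP$. In particular, $\pi_u$ is proper.

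\subsection{Conditions on the relations}

A \emph{Nakajima quiver} $\Gamma$ has an involution $a\mapsto\bar a$ that reverses edges, together with signs $\varepsilon(a)=-\varepsilon(\bar a)=\pm1$. Its relation at a vertex is $\sum\varepsilon(a)a\bar a$, summed over the edges $a$ with that head. The traces of these relations add up to zero, so the relation at the one-dimensional vertex $\infty$ follows from the others, and we omit it.

Following \cite[Sec. 3]{Wilkin23}, suppose that $\mathcal{I}$ maps onto the vertex set of $\Gamma$, with only $\infty$ lying over $\infty$. An edge $a$ of $\Gamma$ has one lift for each pair of vertices over $t(a)$ and $h(a)$. Suppose that $\mathcal{E}$ consists of some of these lifts, and call the others \emph{deleted}. For $i,i'\neq\infty$ over the same vertex, let $\tilde r_{i'i}$ be the signed sum of all lifts from $i$ to $i'$ of the paths in the relation at that vertex. Discarding the paths that contain a deleted edge leaves a relation $r_{i'i}$ on $Q$. We say that $\cR$ is \emph{restricted from} $\Gamma$ if it is the set of nonzero $r_{i'i}$. A representation $x$ of $Q$ is then a representation $x^\Gamma$ of $\Gamma$ in block form, with zeros in the deleted blocks.

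\begin{definition}\label{def:conditions}
We require that $\cR$ be restricted from a Nakajima quiver $\Gamma$ and satisfy the following conditions.
\begin{enumerate}
\item[{\bf (R1)}] If $r_{i'i}\ne0$, then no path in $\tilde r_{i'i}$ has exactly one deleted edge.
\item[{\bf (R2)}] Either distinct relations in $\cR$ have distinct heads, or $x^\Gamma$ is stable for every stable $x$ with $\nu(x)=0$.
\end{enumerate}
\end{definition}

As worded in \cite[Def. 3.2]{Wilkin23}, $\cR$ is \emph{fully restricted} if the conclusion of (R1) holds for every $\tilde r_{i'i}$. Of \emph{completeness} \cite[Def. 2.2]{Wilkin23} we need only one part: distinct relations have distinct tails.

\begin{lemma}\label{lem:hypotheses}
Complete, fully restricted relations satisfy \textup{(R1)} and \textup{(R2)}.
\end{lemma}

\begin{proof}
Condition (R1) is immediate. Take a path in $r_{i'i}\neq0$, and let $i''$ lie over the same vertex as $i$. The first edge of this path also begins a path in $\tilde r_{i''i}$, whose second edge then cannot be deleted. Hence $r_{i''i}\ne0$, and completeness gives $i''=i'$. So $i'$ is alone in its fibre, and only one relation has head $i'$.
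\end{proof}

\begin{example}\label{ex:graded}
Give the edges of $\Gamma$ integer degrees with $\deg a+\deg\bar a=1$. Label the vertices in each fibre by distinct integers, and keep the lifts of $a$ that raise the label by $\deg a$. Every nonzero relation raises the label by $1$, so it is determined by its head. On a lifted path that raises the label by $1$, one edge is kept if and only if the other is. Thus (R1) and (R2) hold. This covers the fixed points of the circle action and the handsaw quivers of \cite[Ex. 3.7 and 3.8]{Wilkin23}. For a handsaw quiver, give the two ADHM loops degrees $1$ and $0$, and give degree $i$ to the edges out of $\infty$ that encode the $i$th framing space.
\end{example}

\subsection{The class of the Hecke correspondence}

In this subsection $\cR$ satisfies Definition \ref{def:conditions}. One lemma supplies all the smoothness that we need.

\begin{lemma}\label{lem:submersion}
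Let $X\subset Y$ be graded spaces with $X_\infty=Y_\infty$ of dimension one. Then $\nu:\Hom^1(Y,X)\to\Rel(Y,X)$ is a submersion at every $z$ that is stable in $\Rep(Y)$ and satisfies $\nu(z)=0$.
\end{lemma}

\begin{proof}
Take a linear form on $\Rel(Y,X)$ that kills the image of $d\nu_z$. By the trace pairing it is given by maps $\phi_r:X_{h(r)}\to Y_{t(r)}$. Their sum $\phi:X\to Y$ preserves the grading by vertices of $\Gamma$ and vanishes at $\infty$. Write $z_a$ for the component of $z^\Gamma$ along an edge $a$ of $\Gamma$. The value of the form on $d\nu_z(\dot z)$ is
\begin{equation}\label{eqn:trace}
\sum_a\varepsilon(a)\tr\big(\phi\,\dot z_az_{\bar a}+\phi\,z_a\dot z_{\bar a}\big)
=\sum_a\varepsilon(a)\tr\big((z_{\bar a}\phi-\phi z_{\bar a})\,\dot z_a\big).
\end{equation}
By assumption this vanishes if $\dot z$ is supported on an edge of $Q$. It also vanishes if $\dot z$ is supported on a deleted edge. Indeed, each term on the left then comes from a path through that edge in some $\tilde r_{i'i}$ with $r_{i'i}\neq0$. By (R1) the other edge of the path is deleted too, so $z$ is zero on it.

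Thus \eqref{eqn:trace} vanishes for arbitrary maps $\dot z_a:Y_{t(a)}\to X_{h(a)}$, and $z_a\phi=\phi z_a$ on $X$ for every $a$. So $\im\phi$ is a subrepresentation of $z^\Gamma$ that vanishes at $\infty$. If $z^\Gamma$ is stable, then $\phi=0$. Otherwise (R2) says that the relations have distinct heads, so $\phi$ maps each $X_i$ with $i\in\mathcal{I}$ into a single $Y_{i'}$. Then $\im\phi$ is $\mathcal{I}$-graded, hence a subrepresentation of $z$, and again $\phi=0$.
\end{proof}

\begin{corollary}\label{cor:class}
The varieties $\cM_u^\cR$, $\cM_\ell^\cR$, $T:=p^{-1}(\cM_u^\cR)$ and $\cB$ are smooth. The inclusion $b:\cB\hookrightarrow T$ satisfies $b_*1=\tilde\tau|_T$, the Euler class of the bundle associated to $\Rel(V'/U,U)$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:submersion} with $X=Y$ shows that the quiver varieties are smooth, and hence so is $T$. The preimage $F_T\subset F$ of $T$ is defined by $\nu(z)|_U=0$. In other words, it is the preimage under $\nu$ of the subspace $\Rel(V'/U,U)\subset\Rel(V',U)$. By Lemma \ref{lem:submersion} with $(X,Y)=(U,V')$, the map $\nu:F_T\to\Rel(V'/U,U)$ is therefore a submersion along its zero set. It is $P$-equivariant, so it defines a transverse holomorphic section of the associated bundle on $T$, with zero set $\cB$. The class of such a zero set is the Euler class.
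\end{proof}

\section{Localising the cup product at the upper critical set}\label{sec:division}

The relations play no part in this section.

\subsection{The Euler classes of the two strata}

Since $K_\Lambda\times K_W$ acts trivially on $Z$, we have
\[
H_L^*(Z)=A[\xi],\qquad\text{where } A=H^*(\cM_u)\otimes H^*(BK_W)\text{ and }\xi=\tilde\xi|_Z .
\]
Define $\rho:H_L^*(S_u)\to A$ by restricting to $Z$ and setting $\xi=0$. The second step is the same as forgetting the action of the circle $K_\Lambda$. With $n=\rank E_k$, put
\begin{gather*}
\chi=e(\Lambda^*\otimes E_k)=\xi^n+c_1(E_k)\xi^{n-1}+\dots+c_n(E_k),\\
\theta=e\Big(\bigoplus_{i\ne\infty}W_i^*\otimes E_i\Big)\in A,\qquad
e_0=e(\Hom^0(W,\Lambda)),\qquad e_1=e(\Hom^1(W,\Lambda)).
\end{gather*}
When $\bv=\bv_\ell$ we have $W=0$ and $\theta=e_0=e_1=1$.

The vector bundle $\hat F$ retracts equivariantly onto $Z$, and $K_U\times K_\Lambda$ is a maximal compact subgroup of $P$. By Lemma \ref{lem:projective}, restriction from $\hat F$ to $F$ is therefore the $A$-algebra map
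\begin{equation}\label{eqn:bar}
A[\xi]=H_L^*(\hat F)\longrightarrow H_L^*(F)=H^*(\PP)\otimes H^*(BK_W),\qquad g\mapsto\bar g,
\end{equation}
that sends $\xi$ to $c_1(\mathcal{O}(1))$. The projective bundle formula identifies the target with $A[\xi]/(\chi)$, and $p_*\bar g$ is the coefficient of $\xi^{n-1}$ in the remainder of $g$ modulo $\chi$.

\begin{lemma}\label{lem:Euler}
\begin{enumerate}
\item Restriction $H_L^*(S_u)\to A[\xi]$ is surjective.
\item We have $e(N_u)|_Z=\theta\chi$, and $\theta$ is not a zero divisor in $A$.
\item In $H_L^*(F)$ we have $e_0\,e(N_\ell)=\theta\,e_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image contains $H^*(\cM_u)$ by \eqref{eqn:stratum-cohomology}. It also contains $\xi$ and $H^*(BK_W)$, which come from $H^*(BL)$.

(2) On $Z$ we have $D=\Lambda\oplus W$ with the zero action, so \eqref{eqn:normal} gives $N_u|_Z=\bigoplus_{i\neq\infty}D_i^*\otimes E_i$. The component of $\theta$ in $H^0(\cM_u)\otimes H^*(BK_W)$ is a monomial in the top Chern classes of the $W_i^*$, which is nonzero in the polynomial ring $H^*(BK_W)$. For $a\neq0$, the term of $\theta a$ of lowest degree along $\cM_u$ is therefore nonzero.

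(3) At $z\in F$ we have $D=W$ with the zero action, and \eqref{eqn:normal} is the injection $\phi\mapsto z\phi$ from $\Hom^0(W,V')$ to $\Hom^1(W,V')$. Filter this complex by $U\subset V'$. As $z$ acts by zero on $V'/U\cong\Lambda$, the snake lemma gives an exact sequence of equivariant bundles
\[
0\to\Hom^0(W,\Lambda)\to\bigoplus_{i\neq\infty}W_i^*\otimes E_i\to N_\ell|_F\to\Hom^1(W,\Lambda)\to0 .
\]
Now take Euler classes.
\end{proof}

\subsection{Division with remainder}

For $g\in A[\xi]$, let $\lfloor g/\chi\rfloor$ be the quotient on division by the monic polynomial $\chi$.

\begin{lemma}\label{lem:division}
The constant term of $\lfloor\xi g/\chi\rfloor$ is $p_*\bar g$.
\end{lemma}

\begin{proof}
Write $g=\chi g_1+g_2$ with $\deg_\xi g_2<n$. The coefficient of $\xi^{n-1}$ in $g_2$ is $a=p_*\bar g$. Then $\xi g=\chi\,(\xi g_1+a)+(\xi g_2-a\chi)$, and the last bracket has degree less than $n$.
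\end{proof}

By Lemma \ref{lem:Euler}(2) we can fix a graded linear map $\lambda:A\to A$ with $\lambda(\theta a)=a$ for all $a$. It is the identity when $\bv=\bv_\ell$. Apply $\lambda$ to polynomials coefficient by coefficient, and put $\delta(g)=\lambda\lfloor g/\chi\rfloor$. Then
\begin{equation}\label{eqn:left-inverse}
\delta\big(\iota(\gamma)|_Z\big)=\delta\big(\theta\chi\,\gamma|_Z\big)=\gamma|_Z\qquad\text{for all }\gamma\in H_L^*(S_u).
\end{equation}

\begin{definition}\label{def:reduced}
A splitting $s$ of \eqref{eqn:ses} is \emph{reduced} if $\delta(s(\eta)|_Z)=0$ for all $\eta$. For $\bv=\bv_\ell$ this says that $s(\eta)|_Z$ has degree less than $n$ in $\xi$.
\end{definition}

Reduced splittings exist. Take a homogeneous basis of $H_L^*(S_\ell)$, and lift each element to some homogeneous $\zeta$. By Lemma \ref{lem:Euler}(1) there is a homogeneous $\gamma$ with $\gamma|_Z=\delta(\zeta|_Z)$, and by \eqref{eqn:left-inverse} the lift $\zeta-\iota(\gamma)$ has the required property. From now on $c_\omega$ is formed with any reduced splitting.

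\begin{proposition}\label{prop:cup}
For $\omega\in H_L^*(M)$ and $\eta\in H_K^*(S_\ell)=H^*(\cM_\ell)\otimes H^*(BK_W)$,
\[
\rho\big(c_{\omega\tilde\xi}(e_0\eta)\big)=p_*\big(\omega\,e_1\,q^*\eta\big).
\]
\end{proposition}

\begin{proof}
Put $\zeta=\omega\,s(e_0\eta)$ and $g=\zeta|_Z$. Equation \eqref{eqn:cup} reads
\[
\tilde\xi\,\zeta=s(\omega\tilde\xi e_0\eta)+\iota\big(c_{\omega\tilde\xi}(e_0\eta)\big).
\]
Restrict this to $Z$ and apply $\delta$. The first term on the right is killed because $s$ is reduced, so \eqref{eqn:left-inverse} gives $c_{\omega\tilde\xi}(e_0\eta)|_Z=\delta(\xi g)$. By Lemma \ref{lem:division}, the constant term of this polynomial is $\lambda(p_*\bar g)$.

Since $\hat F\subset O_u$, the class $\zeta$ can be restricted to $\hat F$, and \eqref{eqn:bar} shows that $\bar g=\zeta|_F$. Since $F\subset S_\ell$, equation \eqref{eqn:self-intersection} and Lemma \ref{lem:Euler}(3) give
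\[
\bar g=\big(\omega\,e(N_\ell)\,e_0\,\eta\big)\big|_F=\theta\,\omega\,e_1\,q^*\eta .
\]
The map $p_*$ is $A$-linear, so $\lambda(p_*\bar g)=p_*(\omega\,e_1\,q^*\eta)$.
\end{proof}

\section{From cup product to convolution}\label{sec:main}

We can now prove Theorem \ref{thm:intro} in its precise form. Write $j^*$ for restriction from $\cM_u$ to $\cM_u^\cR$ and from $\cM_\ell$ to $\cM_\ell^\cR$. Pullbacks and pushforwards are extended linearly over $H^*(BK_W)$.

\begin{theorem}\label{thm:main}
Let $\cR$ be complete and fully restricted from a Nakajima quiver, or more generally let $\cR$ satisfy Definition \ref{def:conditions}. Let $\bv_u<\bv_\ell=\bv_u+\mathbf{e}_k\le\bv$. Then every $\eta\in H_K^*(S_\ell)=H^*(\cM_\ell)\otimes H^*(BK_W)$ satisfies
\begin{equation}\label{eqn:main}
j^*\rho\big(c_{\tilde\tau\smallsmile\tilde\xi}(e_0\eta)\big)=(\pi_u)_*\big(e_1\smallsmile\pi_\ell^*j^*\eta\big).
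\end{equation}
In particular, the following hold.
\begin{enumerate}
\item If $\bv=\bv_\ell$, then $j^*\circ\rho\circ c_{\tilde\tau\smallsmile\tilde\xi}=(\pi_u)_*\circ\pi_\ell^*\circ j^*$ on $H^*(\cM_\ell)$.
\item For any $\bv$, let $m=\dim\Hom^1(W,\Lambda)$ and let $w\in H^{2m}(BK_W)$ be the nonzero class $e\big(\bigoplus_{h(a)=k}W_{t(a)}^*\big)$. For $\eta\in H^*(\cM_\ell)$, the component of the left side of \eqref{eqn:main} in $H^*(\cM_u^\cR)\otimes H^{2m}(BK_W)$ is $\big((\pi_u)_*\pi_\ell^*j^*\eta\big)\otimes w$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:hypotheses} we may assume Definition \ref{def:conditions}. Let $p_T:T\to\cM_u^\cR$ be the restriction of $p$, and put $\beta=(e_1q^*\eta)|_T$. Pushforward along a projective bundle commutes with restriction of the base, since it extracts the coefficient of $\xi^{n-1}$. Proposition \ref{prop:cup}, Corollary \ref{cor:class} and the projection formula now give
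\[
j^*\rho\big(c_{\tilde\tau\smallsmile\tilde\xi}(e_0\eta)\big)
=(p_T)_*\big(\tilde\tau|_T\smallsmile\beta\big)
=(p_T)_*b_*b^*\beta
=(\pi_u)_*\big(e_1\smallsmile\pi_\ell^*j^*\eta\big).
\]
This is \eqref{eqn:main}, and (1) is the case $W=0$. For (2), note that $e_1$ is the product of the $m$ factors $t-\tilde\xi$, where $t$ runs over the Chern roots of $\bigoplus_{h(a)=k}W_{t(a)}^*$. Its component of degree $2m$ along $BK_W$ is therefore $w$.
\end{proof}

As in \cite{Wilkin23}, the theorem describes convolution on the image of $j^*$. For Nakajima quiver varieties this image is the whole cohomology, by the theorem of McGerty and Nevins \cite{McGertyNevins18}.

\begin{remark}[Comparison with \cite{Wilkin23}]
Let $\bv=\bv_\ell$. The space of flow lines in \cite[Sec. 9]{Wilkin23} is modelled by the $K$-orbits of the points $(x,y)\in F$ with $x$ critical and $y$ orthogonal to the image of $\Hom^0(\Lambda,U)$. Its quotient by $K$ is $\PP$. The Chern class used there is $c_1(\mathcal{O}(1))$, and the Thom class is that of the locus cut out by $z\mapsto\nu(z)|_\Lambda\in\Rel(\Lambda,U)$. So \eqref{eqn:classes} gives explicit extensions of these two classes. By Proposition \ref{prop:cup}, any other extension of the Thom class gives the same result.

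The splittings in \cite[Sec. 8.2]{Wilkin23} are chosen to be compatible with the basis $1,\xi,\dots,\xi^{n-1}$, which is Definition \ref{def:reduced}. The map $\rho$ is the passage to the $K_{\bv_u}$-equivariant cohomology of the upper critical set. The three columns compared in \cite[Thm. 9.8]{Wilkin23} are $p_*(\tilde\tau\,q^*\eta)$, $(p_T)_*b_*b^*\beta$ and $(\pi_u)_*\pi_\ell^*j^*\eta$.

For $\bv>\bv_\ell$, the class $e_1$ is the Euler class of \cite[Cor. 2.31]{Wilkin23}. The factor $e_0$ does not appear in \cite{Wilkin23}; it makes the degrees of the two sides of \eqref{eqn:main} agree. It can equally be absorbed into $\tilde\tau$, by taking $\zeta=\omega e_0\,s(\eta)$ in the proof of Proposition \ref{prop:cup}.
\end{remark}

\begin{example}
Let $Q$ be the Nakajima quiver with vertices $k,\infty$ and two edges in each direction. Take $\dim U_k=1$ and $W=0$. Then $\cM_\ell^\cR$ is a point, $\cM_u^\cR=T^*\PP^1$, and $\cB$ is the zero section. With $u=c_1(U_k)$ we have $\chi=\xi-u$ and $\tilde\tau|_Z=\xi+u$, so
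\[
c_{\tilde\tau\smallsmile\tilde\xi}(1)|_Z=\lfloor\xi(\xi+u)/(\xi-u)\rfloor=\xi+2u .
\]
The constant term $2u$ is the class of the zero section, as the theorem predicts. The example also shows that setting $\xi=0$ in the definition of $\rho$ is necessary.
\end{example}

\begin{remark}\label{rem:counterexample}
The handsaw quivers satisfy (R1), but not the stricter wording of \cite[Def. 3.2]{Wilkin23}. One might therefore take ``fully restricted'' to mean (R1) alone. With that reading a further hypothesis is needed, even for complete relations. The second alternative in (R2) is the one used in the proof of \cite[Cor. 3.6]{Wilkin23}.

To see the need for it, let $\Gamma$ have edges $a,a':0\to\infty$ and their conjugates. Put three vertices $1,2,3$ over $0$, and keep only the lifts
\[
a_1:1\to\infty,\qquad a_2:2\to\infty,\qquad a_3':3\to\infty,\qquad \bar a_3:\infty\to3 .
\]
The relations $\bar a_3a_1$ and $\bar a_3a_2$ are complete and satisfy (R1). For $\bv_u=(1,0,1)$ and $\bv=\bv_\ell=(1,1,1)$, each of $\cM_u^\cR$, $\cM_\ell^\cR$ and $\cB$ is a point, so convolution is the identity. However, $\tilde\tau\smallsmile\tilde\xi$ has degree $4$ and $S_u$ has real codimension $2$. The cup product raises degree by $2$, and so it cannot induce the identity.
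\end{remark}

\begin{thebibliography}{99}

\bibitem{AtiyahBott83}
M.~F. Atiyah and R.~Bott.
\newblock The Yang-Mills equations over Riemann surfaces.
\newblock {\em Philos. Trans. Roy. Soc. London Ser. A}, 308(1505):523--615, 1983.

\bibitem{AustinBraam95}
D.~M. Austin and P.~J. Braam.
\newblock Morse-Bott theory and equivariant cohomology.
\newblock In {\em The Floer memorial volume}, Progr. Math. 133, pages 123--183. Birkh\"auser, 1995.

\bibitem{BottTu82}
R.~Bott and L.~W. Tu.
\newblock {\em Differential forms in algebraic topology}.
\newblock Graduate Texts in Mathematics 82. Springer, 1982.

\bibitem{ChrissGinzburg97}
N.~Chriss and V.~Ginzburg.
\newblock {\em Representation theory and complex geometry}.
\newblock Birkh\"auser, 1997.

\bibitem{Crawley01}
W.~Crawley-Boevey.
\newblock Geometry of the moment map for representations of quivers.
\newblock {\em Compositio Math.}, 126(3):257--293, 2001.

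\bibitem{EllingsrudStromme98}
G.~Ellingsrud and S.~A. Str{\o}mme.
\newblock An intersection number for the punctual Hilbert scheme of a surface.
\newblock {\em Trans. Amer. Math. Soc.}, 350(6):2547--2552, 1998.

\bibitem{Engleman26}
S.~Engleman.
\newblock Flow lines, Hecke modifications and cup products: the Morse-Bott complex for rank two Higgs bundles.
\newblock arXiv:2612.39307, 2026.

\bibitem{HaradaWilkin11}
M.~Harada and G.~Wilkin.
\newblock Morse theory of the moment map for representations of quivers.
\newblock {\em Geom. Dedicata}, 150:307--353, 2011.

\bibitem{King94}
A.~D. King.
\newblock Moduli of representations of finite-dimensional algebras.
\newblock {\em Quart. J. Math. Oxford Ser. (2)}, 45(180):515--530, 1994.

\bibitem{Kirwan84}
F.~C. Kirwan.
\newblock {\em Cohomology of quotients in symplectic and algebraic geometry}.
\newblock Mathematical Notes 31. Princeton University Press, 1984.

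\bibitem{McGertyNevins18}
K.~McGerty and T.~Nevins.
\newblock Kirwan surjectivity for quiver varieties.
\newblock {\em Invent. Math.}, 212(1):161--187, 2018.

\bibitem{Nakajima98}
H.~Nakajima.
\newblock Quiver varieties and Kac-Moody algebras.
\newblock {\em Duke Math. J.}, 91(3):515--560, 1998.

\bibitem{Nakajima12}
H.~Nakajima.
\newblock Handsaw quiver varieties and finite $W$-algebras.
\newblock {\em Mosc. Math. J.}, 12(3):633--666, 2012.

\bibitem{Negut15}
A.~Negu\c{t}.
\newblock Moduli of flags of sheaves and their $K$-theory.
\newblock {\em Algebr. Geom.}, 2(1):19--43, 2015.

\bibitem{Wilkin17}
G.~Wilkin.
\newblock Moment map flows and the Hecke correspondence for quivers.
\newblock {\em Adv. Math.}, 320:730--794, 2017.

\bibitem{Wilkin19}
G.~Wilkin.
\newblock Equivariant Morse theory for the norm-square of a moment map on a variety.
\newblock {\em Int. Math. Res. Not. IMRN}, (15):4730--4763, 2019.

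\bibitem{Wilkin23}
G.~Wilkin.
\newblock Convolution for quiver varieties via cup product on a Morse complex.
\newblock arXiv:2305.05545, 2023.

\end{thebibliography}

\end{document}
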